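\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\dd{{\mathrm d}}
\def\e{{\mathrm e}}
\def\ii{{\mathrm i}}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\ep{\varepsilon}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\fk{{\mathfrak k}}
\def\fd{{\mathfrak d}}
\def\fb{{\mathfrak b}}
\def\fs{{\mathfrak s}}
\def\red{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[K\"ahler rays and singular Bohr--Sommerfeld fibers]{K\"ahler rays with non-abelian symmetry, quantization and singular Bohr--Sommerfeld fibers}
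\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act on a prequantized compact K\"ahler manifold. Invariant convex functions of the moment maps of a chain of subgroups generate a smooth geodesic ray of K\"ahler metrics. We determine the limit of the holomorphic sections along this ray for every sequence of highest weights, with no regularity assumption. After normalization, each section converges to a nonzero measure on the corresponding fiber, and this measure is covariantly constant for the limit polarization.

We then apply this to Gelfand--Cetlin systems on coadjoint orbits of unitary and orthogonal groups. The whole Gelfand--Cetlin basis converges to delta distributions on Bohr--Sommerfeld fibers, including those over the boundary of the polytope. On a singular fiber the limit can depend on the direction of the ray, which never happens for toric manifolds.
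\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Baier, Florentino, Mour\~ao and Nunes \cite{BFMN} connected the holomorphic and the real quantization of a toric manifold by a geodesic ray of K\"ahler metrics. Along the ray, the $L^1$-normalized monomial sections tend to delta distributions on the Bohr--Sommerfeld fibers. We prove a version of their theorem for an arbitrary compact K\"ahler manifold $M$ with a prequantum line bundle, an arbitrary compact connected symmetry group $K$, and an arbitrary chain of closed connected subgroups of $K$. Singular values of the moment maps and walls of the Weyl chambers are allowed.

Choose an invariant function with positive definite Hessian on the Lie algebra of each group in the chain. We obtain the following.

\renewcommand{\labelenumi}{\bf\arabic{enumi}.}
\begin{enumerate}
\item These data define an explicit smooth geodesic ray and a transport of holomorphic sections along it (Theorem \ref{thray}).
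\item The K\"ahler polarizations converge at every point of $M$ (Theorem \ref{thpol}).
\item For every section with prescribed highest weights we find the exact growth of its $L^1$ norm and the limit of its normalization. The limit is nonzero and polarized (Theorem \ref{thmain}). This is the main result.
\item For Gelfand--Cetlin systems, convergence to a delta distribution holds at every lattice point of the polytope, with a rate (Theorem \ref{thgc}). The boundary lattice points were left open by Hamilton and Konno \cite{HK}.
\end{enumerate}
We now give precise statements.

\subsection{Geometric quantization along a chain of subgroups}

The closest general result is that of Leung and Wang. For a torus acting on a compact K\"ahler manifold, they construct the ray and its limit polarization in \cite{LW1} (see also \cite{BG}). In \cite[Theorem 3.11]{LW2} they prove convergence of the sections whose weight is a \emph{regular} value of the moment map. Subtori acting on toric manifolds are studied further in \cite{MNPW,WY}. For non-abelian groups, limits along such rays are known on cotangent bundles of compact groups \cite{BHKMN} and of compact symmetric spaces \cite{BFHMN}.

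Let $(M,\om,J)$ be a compact connected K\"ahler manifold of complex dimension $n$, and $(L,\nabla)$ a Hermitian line bundle with a unitary connection of curvature $-\ii\om$. Suppose that a compact connected Lie group $K$ acts on $L\to M$, preserving all these data. The action extends holomorphically to $K_\C$ \cite{GS1}. We identify $\fk$ with $\fk^*$ by an invariant inner product and write $\mu:M\to\fk$ for the moment map. Fix closed connected subgroups
\[
 \{1\}=K_0\subset K_1\subset\dots\subset K_r=K .
\]
Let $\pr_k$ be the orthogonal projection onto $\fk_k$ and put $\mu_k=\pr_k\mu$. The case of a single group is $r=1$.

For $1\le k\le r$, let $\psi_k$ be a smooth $K_k$-invariant function with positive definite Hessian on an invariant convex neighborhood of $\mu_k(M)$ in $\fk_k$. Denote its gradient by $\psi_k'$ and set
\[
 H=\sum_k\psi_k\circ\mu_k,\qquad u_k=\psi_k'\circ\mu_k,\qquad b_k=\ip{\mu_k}{u_k}-\psi_k\circ\mu_k .
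\]
For $s\ge0$, $x\in M$ and $\si\in\Q_0:=H^0(M,L)$ define
\begin{equation}\label{defs}
\begin{gathered}
 q_s(x)=\exp(\ii s u_1(x))\cdots\exp(\ii s u_r(x))\in K_\C,\qquad \Phi_s(x)=q_s(x)\cdot x,\\
 \si_s(x)=\e^{-s\sum_k b_k(x)}\,q_s(x)^{-1}\cdot\si(\Phi_s(x))\in L_x .
\end{gathered}
\end{equation}

\begin{thm}\label{thray}
For every $s\ge0$, the map $\Phi_s$ is a diffeomorphism and $(\om,J_s)$, with $J_s=\Phi_s^*J$, is a K\"ahler structure. The forms $(\Phi_s^{-1})^*\om$ constitute a smooth Mabuchi geodesic ray on $(M,J)$. The map $\si\mapsto\si_s$ is an isomorphism from $\Q_0$ onto the space $\Q_s$ of $J_s$-holomorphic sections of $L$.
\end{thm}

Let $\A$ be the linear span of the functions $\varphi\circ\mu_k$, where $1\le k\le r$ and $\varphi\in C^\infty(\fk_k)$ is $K_k$-invariant. Write $X_f$ for the Hamiltonian vector field of $f$, and $\P_s$ for the bundle of $(0,1)$-vectors of $J_s$.

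\begin{thm}\label{thpol}
At each $x\in M$, the limit $\P_\infty(x)=\lim_{s\to\infty}\P_s(x)$ exists in the Lagrangian Grassmannian of $T_xM\otimes\C$. It contains $X_f(x)$ for all $f\in\A$.
\end{thm}

Fix a maximal torus and a Weyl chamber for each $K_k$. Given dominant weights $\la=(\la_1,\dots,\la_r)$, let $\Q^\la\subset\Q_0$ consist of the sections that are $K_k$-isotypic of highest weight $\la_k$ for every $k$. Then $\Q_0=\bigoplus_\la\Q^\la$. Put $\la_0=0$, $\O_k=\Ad(K_k)\la_k$, $\psi(\la)=\sum_k\psi_k(\la_k)$, and
\[
 N_\la=\bigcap_{k=1}^r\mu_k^{-1}(\O_k),\qquad
 R_\la=\big(M\red_{\la_r}K\big)\times\prod_{k=1}^r\big(\O_k\red_{\la_{k-1}}K_{k-1}\big).
\]
Both the fiber $N_\la$ and the product of symplectic quotients $R_\la$ may be singular. Let $2d_\la$ be the real dimension of the open stratum of $R_\la$. Integrals over $M$ and norms $\|\cdot\|_1$ refer to the Liouville measure.

\begin{thm}\label{thmain}
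Suppose $\Q^\la\ne0$. Then $N_\la$ is nonempty and connected. There are a finite positive measure $\nu_\la$ with support equal to $N_\la$ and an injective linear map $\si\mapsto a_\si$, from $\Q^\la$ to continuous sections of $L$ over $N_\la$, with the following properties.
\begin{itemize}
\item[(i)] For $\si\in\Q^\la$ and every continuous section $\tau$ of $L^{-1}$,
\begin{align*}
 \lim_{s\to\infty}s^{(n-d_\la)/2}\e^{-s\psi(\la)}\int_M\si_s\tau&=\int_{N_\la}a_\si\tau\,\dd\nu_\la,\\
 \lim_{s\to\infty}s^{(n-d_\la)/2}\e^{-s\psi(\la)}\|\si_s\|_1&=\int_{N_\la}|a_\si|\,\dd\nu_\la .
\end{align*}
In particular, for $\si\neq0$ the sections $\si_s/\|\si_s\|_1$ converge weakly to the $L$-valued measure $\delta_\si=a_\si\nu_\la/\int|a_\si|\,\dd\nu_\la$, of total variation one.
\item[(ii)] $\nabla_Y\delta_\si=0$ for every locally defined smooth complex vector field $Y$ with values in $\P_\infty$.
\item[(iii)] The map $\si\mapsto a_\si$ is independent of the $\psi_k$. The measure $\nu_\la$ depends on them only through the Hessians $\Hess_{\la_k}\psi_k$.
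\end{itemize}
\end{thm}

\begin{rem}
The sets $N_\la$ are disjoint. Hence a basis of $\Q_0$ adapted to the decomposition $\bigoplus\Q^\la$ gives, after transport and rescaling, bases of $\Q_s$ whose limits are linearly independent. No state is lost at $s=\infty$.
\end{rem}

\begin{rem}
Take $r=1$ and $K$ a torus. Then $a_\si=\si|_{N_\la}$, and Theorem \ref{thmain} removes the regularity hypothesis from the convergence theorem of \cite{LW2}. If $M$ is toric with symplectic potential $g$, then $J_s$ has potential $g+s\psi_1$, and we recover \cite[Theorem 1.3]{BFMN}.
\end{rem}

\subsection{Gelfand--Cetlin systems}

Let $K$ be $U(N)$ or $SO(N)$, with the standard chain $U(1)\subset\dots\subset U(N)$ or $SO(2)\subset\dots\subset SO(N)$. Let $M$ be the orbit through any dominant weight of $K$, with its Borel--Weil line bundle. The Gelfand--Cetlin map $\mu_{GC}$ sends $x$ to the dominant representatives of the orbits of the $\mu_k(x)$. Its image is a polytope $\Delta$. The lattice points $m\in\Delta$ index the Gelfand--Cetlin basis $\si^m$ of $\Q_0$, with $\Q^m=\C\si^m$ and $N_m=\mu_{GC}^{-1}(m)$. On an open dense set $\breve M$, the fields $X_f$, $f\in\A$, span a Lagrangian distribution \cite{GS2,GS3}. Its complexification is the real polarization $\P_\R$.

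For full flag manifolds of $U(N)$, Hamilton and Konno \cite[Theorem 2.1]{HK} combined \cite{BFMN} with a toric degeneration. They obtained a continuous family of complex structures, and bases of holomorphic sections whose members tend to delta distributions when $m$ is in the interior of $\Delta$. For $m\in\partial\Delta$ they observe concentration near the fiber, but state that they cannot prove convergence \cite[Remark 2.2]{HK}. The extension to other toric degenerations in \cite{HHK} also treats interior points. Along the ray of Theorem \ref{thray}, which is constructed differently, all lattice points can be handled.

\begin{thm}\label{thgc}
In this setting $\P_\infty=\P_\R$ on $\breve M$. For every lattice point $m\in\Delta$, the fiber $N_m$ is a smooth isotropic submanifold carrying a parallel unit section $\epsilon_m$ of $L$ and a smooth positive probability density $\bar\nu_m$ such that
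\[
 \left|\int_M\frac{\si^m_s}{\|\si^m_s\|_1}\,\tau-\int_{N_m}\epsilon_m\tau\,\dd\bar\nu_m\right|\le C s^{-1/2}\|\tau\|_{C^2}
\]
for all $s\ge1$ and $\tau\in C^2(M,L^{-1})$, with $C$ independent of $s$ and $\tau$. The limit $\delta^m=\epsilon_m\bar\nu_m$ is covariantly constant along every locally defined smooth vector field on $M$ whose restriction to $\breve M$ lies in $\P_\R$.
\end{thm}

\begin{rem}
Smoothness and isotropy of the fibers are known \cite{BMZ,CK,CKO}; our proof yields them along the way. In Example \ref{exsphere} we compute $\bar\nu_m$ on a Lagrangian $3$-sphere and find that it varies with the $\psi_k$.
\end{rem}

\section{Preliminaries and notation}

\subsection{The prequantum line bundle}

We use $\iota_{X_f}\om=\dd f$ and the metric $\gamma=\om(\cdot,J\cdot)$. The group acts on sections by $(g\si)(x)=g\cdot\si(g^{-1}x)$. The moment map is fixed by Kostant's formula
\begin{equation}\label{kostant}
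 \xi\cdot\si=-\nabla_{\xi_M}\si+\ii\ip{\mu}{\xi}\si,\qquad \xi\in\fk .
\end{equation}
It is equivariant, and $X_{\ip{\mu}{\xi}}=\xi_M$. The element $\ii\xi\in\fk_\C$ generates the vector field $J\xi_M$. We extend $\ip{\cdot}{\cdot}$ to $\fk_\C$ complex bilinearly. Hermitian products on representations are written $(\cdot,\cdot)$ and are linear in the first entry.

In a unitary representation, $\hat\xi$ denotes $-\ii$ times the action of $\xi$. This operator is Hermitian; for $\xi$ in the Cartan subalgebra it equals $\ip{m}{\xi}$ on the weight space of weight $m$. The last formula in (\ref{defs}) becomes
\begin{equation}\label{transport}
 \si_s(x)=\e^{-s\sum_kb_k(x)}\big(\e^{s\hat u_r(x)}\cdots\e^{s\hat u_1(x)}\si\big)(x).
\end{equation}
Here $x$ is frozen, the operators act on the finite-dimensional space $\Q_0$, and the resulting section is evaluated at $x$.

As in \cite{BFMN}, smooth sections are regarded as distributions by means of the Liouville measure, and $\nabla_Y$ is extended to distributional sections by transposition. The extension is weakly continuous.

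We shall use Kirwan's theorem that the fibers of the moment map of a compact connected group on a compact connected symplectic manifold are connected \cite{Ki}.

\subsection{Deformation by one convex function}

For tori the construction below is that of \cite{BG,LW1,LW2}; for its counterpart on $T^*K$ see \cite{KMN,BHKMN}. Part (iii) is what will control the polarizations when the construction is iterated.

\begin{lem}\label{onestep}
Let $\psi$ be $K$-invariant, with positive definite Hessian, on an invariant neighborhood of $\mu(M)$. Put $u=\psi'\circ\mu$, $b=\ip{\mu}{u}-\psi\circ\mu$ and $q=\exp(\ii u)$.
\begin{itemize}
\item[(i)] $\Phi(x)=q(x)\cdot x$ is a $K$-equivariant diffeomorphism, and $(\om,J')$, with $J'=\Phi^*J$, is K\"ahler.
\item[(ii)] The map $L_x\ni\ell\mapsto\e^{b(x)}q(x)\cdot\ell$ is a $K$-equivariant isomorphism of holomorphic line bundles from $L$ over $(M,J')$ to $L$ over $(M,J)$.
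\item[(iii)] Let $\gamma'=\om(\cdot,J'\cdot)$. If $f\in C^\infty(M,\R)$ is $K$-invariant, then $|X_f|_{\gamma'}\le|X_f|_\gamma$. If $f=\varphi\circ\mu$ with $\varphi$ invariant, then
\[
 |X_f|^2_{\gamma'}\le\ip{\varphi'(\mu)}{(\Hess_\mu\psi)^{-1}\varphi'(\mu)} .
\]
\end{itemize}
\end{lem}

\begin{proof}
Equivariance is immediate. We work at a fixed point $x$ and put
\[
 B=\Hess_{\mu(x)}\psi,\qquad\theta=\ii\ad_{u(x)},\qquad E(t)=\frac{1-\e^{-t}}{t}.
\]
The entire function $E$ is positive on $\R$. The operator $\theta$ on $\fk_\C$ is Hermitian, and both its transpose and its complex conjugate equal $-\theta$. Invariance of $\psi$ gives $[u,\mu]=0$. Thus $\exp(tu)$ fixes $\mu$, and $\theta$ commutes with $B$ and $\ad_\mu$. Differentiating the equivariance of $\psi'$ and transposing gives
\begin{equation}\label{Bad}
 B\ad_\mu=\ad_\mu B=\ad_u=-\ii\theta .
\end{equation}
The formula for the differential of the exponential map reads
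\begin{equation}\label{MC}
 q^{-1}\dd q=\ii E(\theta)B\,\dd\mu .
\end{equation}

(i) Let $\rho:\fk_\C\to T_xM\otimes\C$ be the complex linear extension of $\xi\mapsto\xi_M(x)$. To a $(1,0)$-covector $\beta$ at $x$ associate $c,e\in\fk_\C$ and a covector $\beta'$ by
\begin{equation}\label{betaprime}
 \ip{c}{\cdot}=\beta\circ\rho,\qquad e=\ii BE(-\theta)c,\qquad
 \beta'=\beta+\ip{c}{q^{-1}\dd q}=\beta+\ip{e}{\dd\mu}.
\end{equation}
Since the group element $q(x)$ acts biholomorphically, the chain rule shows that the $\beta'$ are exactly the pullbacks under $\Phi$ of the $(1,0)$-covectors at $\Phi(x)$.

Write $\{\beta_1,\beta_2\}=\om(X_{\beta_1},X_{\beta_2})$, where $\iota_{X_\beta}\om=\beta$. For $(1,0)$-covectors, $\{\beta_1,\beta_2\}=0$ and $\ii\{\beta,\bar\beta\}=|\beta|_\gamma^2$. We have $X_{\beta'}=X_\beta+\rho e$ and $\dd\mu(\rho e)=-\ad_\mu e$, so
\begin{equation}\label{bracket}
 \{\beta_1',\beta_2'\}=\{\beta_1,\beta_2\}+\ip{c_1}{e_2}-\ip{e_1}{c_2+\ad_\mu e_2}.
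\end{equation}
The same formula holds when all objects with index $2$ are conjugated. By (\ref{Bad}), $c+\ad_\mu e=\e^{\theta}c$. As $E(\theta)\e^\theta=E(-\theta)$, the last two terms of (\ref{bracket}) cancel, and $\{\beta_1',\beta_2'\}=0$. Next, $\bar e=-\ii BE(\theta)\bar c$ and $\bar c+\ad_\mu\bar e=\e^{-\theta}\bar c$. With $E(\theta)(1+\e^{-\theta})=2E(2\theta)$ this gives
\begin{equation}\label{positive}
 \ii\{\beta',\bar\beta'\}=|\beta|^2_\gamma+2\ip{c}{BE(2\theta)\bar c}\ \ge\ |\beta|_\gamma^2 .
\end{equation}
The $\beta'$ therefore form an $n$-dimensional positive Lagrangian subspace. Such a subspace is complementary to its conjugate, so $\dd\Phi_x$ is invertible and $J'$ is compatible with $\om$. Finally, $\Phi$ is a covering map homotopic to the identity, hence a diffeomorphism.

(ii) Let $\si$ be a holomorphic section near $\Phi(x)$. Its pullback is $\tilde\si(y)=\e^{-b(y)}(q(y)^{-1}\si)(y)$. Let $\si_0=q(x)^{-1}\si$, which is holomorphic near $x$, and let $\beta=\nabla\si_0(x)$, an $L_x$-valued $(1,0)$-covector. By (\ref{kostant}), at $x$ we have
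\[
 \e^{b}\nabla\tilde\si=\beta-(q^{-1}\dd q)\cdot\si_0-\si_0\,\dd b
 =\beta'-\big(\ii\ip{\mu}{q^{-1}\dd q}+\dd b\big)\si_0 .
\]
Since $\theta\mu=0$, (\ref{MC}) gives $\ii\ip{\mu}{q^{-1}\dd q}=-\ip{\mu}{B\,\dd\mu}=-\dd b$. Hence $\nabla\tilde\si$ has type $(1,0)$ for $J'$. Local holomorphic frames thus pull back to holomorphic frames.

(iii) For a real vector $Y$,
\[
 |Y|_{\gamma'}^2=2\max_{\beta\neq0}\frac{|\beta'(Y)|^2}{\ii\{\beta',\bar\beta'\}},
\]
and likewise for $\gamma$ with $\beta$ in place of $\beta'$. If $f$ is invariant, then $\dd\mu(X_f)=0$, so $\beta'(X_f)=\beta(X_f)$. The first inequality follows from (\ref{positive}). If $f=\varphi\circ\mu$ and $\zeta=\varphi'(\mu)$, then $\beta(X_f)=\ip{c}{\zeta}$. Also $\theta\zeta=0$, since $\exp(tu)$ fixes $\mu$. By Cauchy--Schwarz,
\[
 |\ip{c}{\zeta}|^2\le\ip{c}{BE(2\theta)\bar c}\,\ip{\zeta}{B^{-1}\zeta},
\]
and (\ref{positive}) gives the second inequality.
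\end{proof}

\subsection{The geodesic ray}

The deformations are applied starting with the largest group, so that each step keeps the symmetry needed for the next.

\begin{proof}[Proof of Theorem \ref{thray}]
Fix $s>0$ and set $J^{(r+1)}=J$. For $k=r,\dots,1$, obtain a $K_k$-invariant compatible complex structure $J^{(k)}$ by applying Lemma \ref{onestep} to $J^{(k+1)}$, $K_k$ and $s\psi_k$. Let $\Psi^{(k)}$ be the composite bundle isomorphism from $(L,J^{(k)})$ to $(L,J)$, with $\Psi^{(r+1)}$ the identity. The map $\Psi^{(k+1)}$ is holomorphic and $K_k$-equivariant, so it intertwines the two complexifications of the $K_k$-action. Therefore
\[
 \Psi^{(k)}(\ell)=\e^{sb_k(x)}\exp(\ii su_k(x))\cdot\Psi^{(k+1)}(\ell),\qquad\ell\in L_x .
\]
It follows that $\Psi^{(1)}$ covers $\Phi_s$ and pulls $\si$ back to $\si_s$. This proves everything except the geodesic equation.

For the latter we use the standard argument \cite{Do}. The Hamiltonian flow of $\psi_k\circ\mu_k$ is $x\mapsto\exp(tu_k(x))x$, and it preserves $\mu_j$ for $j\le k$. These flows commute, so
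\[
 \phi_z(x)=\exp(zu_1(x))\cdots\exp(zu_r(x))\cdot x
\]
is the flow of $H$ for real $z$. It is holomorphic in $z\in\C$, whence $\phi_z\circ\phi_t=\phi_{z+t}$ for all $z\in\C$ and $t\in\R$. As $\Phi_s=\phi_{\ii s}$, we get $\partial_s\Phi_s=J\,\dd\Phi_s(X_H)$.

Put $\om_s=(\Phi_s^{-1})^*\om$ and $H_s=H\circ\Phi_s^{-1}$. The last identity says that $\Phi_s$ is generated by the $\om_s$-gradient of $H_s$. With $\dd^cf=-\dd f\circ J$, differentiation of $\Phi_s^*\om_s=\om$ and $\Phi_s^*H_s=H$ gives
\[
 \dot\om_s=-\dd\dd^cH_s,\qquad \dot H_s=-|\dd H_s|^2_{\om_s}.
\]
Thus $\om_s=\om+\dd\dd^c\varphi_s$, where $\varphi_s=-\int_0^sH_t\,\dd t$ satisfies the geodesic equation $\ddot\varphi_s=|\dd\dot\varphi_s|^2_{\om_s}$.
\end{proof}

\section{Quantization}

After treating the polarizations, we show that $\e^{-s\psi(\la)}\si_s$ is exponentially close to $\e^{-sF}a_\si$, with $F$ and $a_\si$ smooth near $N_\la=F^{-1}(0)$. The zeros of $F$ are in general degenerate. For such a phase, the normalized measures $\e^{-sF}\om^n$ can concentrate on a proper subset of the zero set, where the amplitude might vanish. The main step, Proposition \ref{conc}, excludes this for phases that come from moment maps.

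\subsection{The limit of the K\"ahler polarizations}

\begin{proof}[Proof of Theorem \ref{thpol}]
Fix $x$. As in (\ref{betaprime}), the annihilator of $\P_s(x)$ is the image of the $(1,0)$-covectors of $J$ under the injective map $\beta\mapsto\beta+\ip{c}{q_s^{-1}\dd q_s}$. With $\theta_k=\ii\ad_{u_k(x)}$,
\[
 q_s^{-1}\dd q_s=\ii\sum_k\e^{-s\theta_r}\cdots\e^{-s\theta_{k+1}}\Big(\int_0^s\e^{-t\theta_k}\dd t\Big)\dd u_k .
\]
The $\theta_k$ are Hermitian. A Pl\"ucker vector of the annihilator is therefore a finite sum $\sum s^j\e^{as}w_{a,j}$, with $a$ real and $j\ge0$ an integer. Its direction converges to that of the nonzero $w_{a,j}$ for which $(a,j)$ is lexicographically largest. So $\P_\infty(x)$ exists, and it is Lagrangian.

Let $f=\varphi\circ\mu_k$ with $\varphi$ real and invariant, and let $\gamma_s=\om(\cdot,J_s\cdot)$. By Lemma \ref{onestep}(iii), the norm of $X_f$ for $J^{(k)}$ is $O(s^{-1/2})$. The remaining steps do not increase this norm, because $f$ is $K_j$-invariant for $j<k$. Given $v\in\P_\infty(x)$, choose $v_s\in\P_s(x)$ tending to $v$. Then $|v_s|^2_{\gamma_s}=|\om(v_s,\bar v_s)|$ is bounded, and
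\[
 |\om(X_f,v_s)|\le|X_f|_{\gamma_s}|v_s|_{\gamma_s}\to0 .
\]
Hence $X_f(x)$ lies in the symplectic orthogonal of $\P_\infty(x)$, which is $\P_\infty(x)$.
\end{proof}

\subsection{Fibers and amplitudes}\label{secfibers}

Fix $\la$ with $\Q^\la\ne0$. Let $V_k$ be the irreducible unitary $K_k$-module of highest weight $\la_k$, with unit highest weight vector $v_k$. Thus $V_0=\C$; we also put $V_{r+1}=\Q_0$. Successive isotypic decomposition gives an isomorphism
\begin{equation}\label{tensor}
 \bigotimes_{k=1}^{r+1}\Hom_{K_{k-1}}(V_{k-1},V_k)\to\Q^\la,\qquad T_1\otimes\dots\otimes T_{r+1}\mapsto T_{r+1}\cdots T_1v_0 .
\end{equation}
The stabilizer $D_k\subset K_k$ of $\la_k$ is connected, and $\hat\xi v_k=\ip{\la_k}{\xi}v_k$ for $\xi\in\fd_k$.

Choose small open balls $\fb_k\subset\fd_k$ about $0$ such that $\la_k+2\fb_k$ is a slice for the adjoint action. The set
\[
 U=\{x\in M:\ \mu_k(x)\in\Ad(K_k)(\la_k+\fb_k)\text{ for all }k\}
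\]
is an open neighborhood of $N_\la$. The space
\[
 \Sigma=\{(x,g_1,\dots,g_r)\in U\times\textstyle\prod_kK_k:\ \eta_k:=\Ad_{g_k}^{-1}\mu_k(x)-\la_k\in\fb_k\}
\]
is a principal bundle $\pi:\Sigma\to U$ with group $D=\prod_kD_k$. Introduce the variables
\[
 y=g_r^{-1}x,\qquad h_k=g_{k-1}^{-1}g_k\in K_k\quad(g_0=1),\qquad \zeta_k=\la_k+\eta_k .
\]
In these variables $\Sigma$ is defined by $\zeta_k\in\la_k+\fb_k$ and $\zeta_k'=\zeta_k$ for $1\le k\le r$, where
\begin{equation}\label{zeta}
 \zeta_r'=\mu(y),\qquad\zeta'_{k-1}=\pr_{k-1}\Ad_{h_k}\zeta_k .
\end{equation}
In particular, $Z=\pi^{-1}(N_\la)$ is a product $Z_1\times\dots\times Z_{r+1}$, with
\[
 Z_k=\{h\in K_k:\pr_{k-1}\Ad_h\la_k=\la_{k-1}\}\quad(k\le r),\qquad Z_{r+1}=\mu^{-1}(\la_r).
\]

For $x\in U$, let $P_k(x)$ be the orthogonal projection of $\Q_0$ onto the $g_k$-translate of the space of $K_k$-highest weight vectors of weight $\la_k$. That space is $D_k$-stable, so $P_k$ is well defined and smooth on $U$. We define the amplitude of $\si\in\Q^\la$ to be the smooth section
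\[
 a_\si(x)=\big(P_r(x)\cdots P_1(x)\si\big)(x),\qquad x\in U .
\]
For a $K_k$-map $T:V_k\to\Q_0$, Schur's lemma gives $P_k(x)Tv=(v,g_kv_k)\,Tg_kv_k$. Applying this for $k=1,\dots,r$ to $\si=T_{r+1}\cdots T_1v_0$, we find
\begin{equation}\label{product}
 a_\si(x)=\prod_{k=1}^r(T_kv_{k-1},h_kv_k)\ \ g_r\cdot(T_{r+1}v_r)(y).
\end{equation}

\begin{lem}\label{inj}
The sets $Z$ and $N_\la$ are nonempty and connected, and $\si\mapsto a_\si|_{N_\la}$ is injective on $\Q^\la$.
\end{lem}

\begin{proof}
We begin with a classical maximum argument, cf.\ \cite{GS1,Br}. Let $T_{r+1}\ne0$, let $w=T_{r+1}v_r$, and let $y$ be a maximum point of $|w|$. As $w$ is holomorphic and $w(y)\ne0$, the vanishing of $\partial|w|^2$ at $y$ implies $\nabla w(y)=0$. By (\ref{kostant}), $(\xi\cdot w)(y)=\ii\ip{\mu(y)}{\xi}w(y)$ for all $\xi\in\fk_\C$. Since $w$ is a highest weight vector, $\mu(y)-\la_r$ annihilates a Borel subalgebra. Being real, it is zero. Thus $T_{r+1}\mapsto(T_{r+1}v_r)|_{Z_{r+1}}$ is injective.

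By the Borel--Weil theorem, $V_k$ is the space of holomorphic sections of the prequantum bundle of $\O_k$, the vector $w$ corresponding to the function $h\mapsto(w,hv_k)$ on $K_k$. Apply the preceding paragraph to $K_{k-1}$ acting on $\O_k$. It shows that $T_k$ is determined by the function $h\mapsto(T_kv_{k-1},hv_k)$ on $Z_k$.

All factors in (\ref{tensor}) are nonzero, so all $Z_k$ are nonempty. By (\ref{product}), the map $\si\mapsto g_r^{-1}\cdot a_\si$, with values in sections over $\prod Z_k$, is a tensor product of injective maps. Hence it is injective. Finally, $Z_{r+1}$ is a fiber of $\mu$, and for $k\le r$ the set $Z_k$ is a $D_k$-bundle over a fiber of $\pr_{k-1}:\O_k\to\fk_{k-1}$. All of them are connected by Kirwan's theorem.
\end{proof}

We next realize $Z$ as the zero level of a single moment map. Inserting cotangent bundles along a chain of groups is also the device behind the branching contraction of \cite{HMM}.

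Let $K_{k-1}\times K_k$ act on $T^*K_k=K_k\times\fk_k$ by $(g,g')(h,\zeta)=(gh{g'}^{-1},\Ad_{g'}\zeta)$. With the appropriate sign of the canonical form, the moment map is $(\pr_{k-1}\Ad_h\zeta,-\zeta)$. So $M\times\prod_kT^*K_k$ is a Hamiltonian $\prod_k(K_k\times K_k)$-manifold with moment map $(\zeta_k',-\zeta_k)_k$, in the notation (\ref{zeta}). The cross-section theorem \cite[\S26]{GS4} states that the preimage of a small slice at a point $\alpha$ is a symplectic submanifold, on which the stabilizer of $\alpha$ acts with the restricted moment map. Hence
\[
 X=\{\zeta_k,\zeta_k'\in\la_k+\fb_k\text{ for all }k\}
\]
is a Hamiltonian manifold for $G=D\times D$, with moment map
\[
 \Theta=(\zeta'_k-\la_k,\ \la_k-\zeta_k)_k .
\]
The shifts are allowed since $\la_k$ is central in $\fd_k$. The diagonal subgroup $D\subset G$ acts by $h_k\mapsto l_{k-1}h_kl_k^{-1}$, with $l_0=1$, hence freely. We have
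\begin{equation}\label{dictionary}
 \Sigma=\Theta^{-1}(\fd^\perp),\quad Z=\Theta^{-1}(0),\quad Z/G=R_\la,\quad\dim X=2n+2\dim D .
\end{equation}
On $\Sigma$, the moment map is $\Theta=(\eta_k,-\eta_k)_k$.

\subsection{Concentration of volume on a singular level}

In this subsection, $G$ is any compact connected Lie group with an invariant inner product, and $X$ is any Hamiltonian $G$-manifold with moment map $\Theta$. Let $D\subset G$ be a closed subgroup acting freely. Then $\Sigma=\Theta^{-1}(\fd^\perp)$ is a submanifold containing $Z=\Theta^{-1}(0)$. All dimensions are real.

Let $p\in Z$ have stabilizer $S$. By the Marle--Guillemin--Sternberg normal form \cite[\S2]{SL}, a neighborhood of $Gp$ is isomorphic, as a Hamiltonian $G$-manifold, to a neighborhood of the zero section in
\[
 X_p=G\times_S(\fs^\perp\times W_0\times W_1),\qquad
 \Theta[g,\eta,w_0,w_1]=\Ad_g(\eta+\Theta_1(w_1)).
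\]
Here $W_0$ is a trivial unitary $S$-module, $W_1$ is a unitary $S$-module without nonzero fixed vectors, and $\Theta_1:W_1\to\fs$ is its quadratic moment map. The whole of $X_p$ is symplectic, being the reduction of $T^*G\times W_0\times W_1$ by $S$. Note that $|\Theta|^2=|\eta|^2+|\Theta_1(w_1)|^2$. We call $p$ \emph{principal} if $\Theta_1$ vanishes only at the origin, and we put
\[
 \alpha(p)=\tfrac12(\dim X-\dim W_0)-\dim D .
\]
Near a principal point, $Z$ is the manifold $G/S\times W_0$ and consists of principal points with the same value of $\alpha$.

\begin{prop}\label{conc}
Suppose that $Z$ is nonempty and connected, and let $\varpi$ be a smooth positive density on $\Sigma$. The set $Z_{\rm pr}$ of principal points is dense in $Z$, and $\alpha(p)$ has a constant value $\alpha\ge0$ on it. As $t\to0^+$, the measures
\[
 \mathsf m_t=t^{-\alpha}\,(\mathrm{id},\Theta/t)_*\varpi\qquad\text{on }\Sigma\times\fd^\perp
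\]
converge, against compactly supported continuous functions, to a Radon measure $\mathsf m_0$ carried by $Z_{\rm pr}\times\fd^\perp$. For each positive definite quadratic form $Q$ on $\fd^\perp$, the projection of $\e^{-Q}\mathsf m_0$ to $Z_{\rm pr}$ is a smooth positive density.
\end{prop}

The statements about $Z_{\rm pr}$ alone, and the use of Kirwan's theorem on the links of strata, go back to \cite[\S5]{SL}. They are included because the same induction proves the convergence.

\begin{proof}
\emph{Step 1: dilations.} Multiplying $\varpi$ by a smooth positive function does not affect the assertions. We may therefore use a convenient density in each model $X_p$.

The group $D$ acts freely on $G/S$, hence on $X_p$, and $\Ad_g^{-1}\fd\cap\fs=0$ for all $g$. By duality, $\eta\mapsto\pr_\fd\Ad_g\eta$ maps $\fs^\perp$ onto $\fd$. Let $\varpi_0$ be the density on $\Sigma\subset X_p$ obtained by dividing the product of the Haar and Lebesgue densities by the Lebesgue density of $\fd$, through the submersion $\pr_\fd\Theta$. The dilations
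\[
 \varrho_t[g,\eta,w_0,w_1]=[g,t\eta,w_0,\sqrt t\,w_1]
\]
multiply $\Theta$ by $t$ and preserve $\Sigma$. Since $\dim X=2\dim\fs^\perp+\dim W_0+\dim W_1$,
\begin{equation}\label{scaling}
 \varrho_t^*\varpi_0=t^{\dim\fs^\perp+\frac12\dim W_1-\dim D}\varpi_0=t^{\alpha(p)}\varpi_0 .
\end{equation}
The first expression for the exponent shows that $\alpha(p)\ge0$.

\emph{Step 2: principal points.} If $p$ is principal, then $|\Theta|\ge c(|\eta|+|w_1|^2)$ on $X_p$ for some $c>0$. For a compactly supported continuous $\chi$, (\ref{scaling}) gives
\[
 t^{-\alpha(p)}\int_\Sigma\chi(z,\Theta(z)/t)\,\varpi_0
 =\int_\Sigma\chi(\varrho_tz,\Theta(z))\,\varpi_0\ \to\ \int_\Sigma\chi(\varrho_0z,\Theta(z))\,\varpi_0 ,
\]
because the middle integrands are uniformly bounded and supported in a fixed compact set. So $\mathsf m_0=(\varrho_0,\Theta)_*\varpi_0$ in the model.

Choose a local section $g$ of $G\to G/S$. The equation of $\Sigma$ is then affine in $\eta$, with surjective linear part. Solving it gives coordinates $(z_0,\eta',w_1)$ on $\Sigma$, where $z_0=\varrho_0z\in Z$ and $\eta'$ runs over the kernel of the linear part. In these coordinates $\varpi_0$ is a smooth positive density in $z_0$ times $\dd\eta'\dd w_1$. Also, $\Theta$ is a polynomial in $(\eta',w_1)$ with coefficients smooth in $z_0$. By the lower bound on $|\Theta|$, the integral of $\e^{-Q(\Theta)}$ over $(\eta',w_1)$ is finite, positive and smooth in $z_0$.

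\emph{Step 3: the induction.} We prove the following claim for all $X$ and all $p\in Z$, without assuming that $Z$ is connected.

\begin{quote}
In some neighborhood of $p$, the principal points are dense in $Z$ and have a common exponent $\alpha\le\alpha(p)$. With this $\alpha$, the measures $\mathsf m_t$ converge over that neighborhood to a measure carried by $Z_{\rm pr}\times\fd^\perp$.
\end{quote}

The claim implies the proposition. Indeed, the exponent it provides is locally constant on $Z$, the limit over $\Sigma\setminus Z$ is trivially zero, and a partition of unity gives global convergence.

We use induction on the pair formed by the dimension of $S$ and its number of components, ordered lexicographically. By Step 2 we may assume that $p$ is not principal. We work in $X_p$, with the density $\varpi_0$. The set $Z'=Z\cap\{w_1\ne0\}$ is nonempty, and it is dense in $Z$ because $\Theta_1^{-1}(0)$ is a cone. By Kirwan's theorem for the identity component of $S$ acting on $\mathbb P(W_1)$, the set $\Theta_1^{-1}(0)\setminus\{0\}$ is connected. Hence $Z'$ is connected. Stabilizers of points of $Z'$ are conjugate to proper subgroups of $S$, so the claim holds at these points, with a single exponent $\alpha$. Consequently $\mathsf m_t$ converges over $\Sigma\cap\{w_1\neq0\}$ to a measure carried by principal points.

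We show that
\begin{equation}\label{gap}
 \alpha<\alpha(p).
\end{equation}
Let $p'\in Z'$, with normal form data $S'$ and $W_0'$. The points of $Z$ whose stabilizer is conjugate to $S'$ form a manifold, equal to $G/S'\times W_0'$ near $p'$. This manifold is stable under the dilations $\varrho_t$ and the translations of $w_0$. The $G$-invariant map $(w_0,|w_1|^2)$ therefore restricts to a submersion from it to $W_0\times\R$ near $p'$. Thus $\dim W_0'>\dim W_0$, and $\alpha\le\alpha(p')<\alpha(p)$.

\emph{Step 4: no mass at $w_1=0$.} Restrict $w_0$ to a fixed closed ball, which we omit from the notation. For $t\le1$ the sets
\[
 A_t=\Sigma\cap\{\tfrac12\le|w_1|^2\le1,\ |\Theta|\le t\}
\]
lie in a fixed compact subset of $\{w_1\ne0\}$. The convergence already proved gives $\varpi_0(A_t)\le Ct^\alpha$ for $0<t\le1$. Let $\ep>0$ and $\ep_j=2^{-j}\ep$. Decomposing into dyadic shells and using (\ref{scaling}) and (\ref{gap}), we obtain
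\begin{align*}
 \varpi_0\{|w_1|^2\le\ep,\ |\Theta|\le t\}
 &\le\sum_{j\ge0,\ \ep_j\ge t}\ep_j^{\alpha(p)}\varpi_0(A_{t/\ep_j})+\varpi_0\{|w_1|^2\le t,\ |\Theta|\le t\}\\
 &\le C'\big(\ep^{\alpha(p)-\alpha}\,t^\alpha+t^{\alpha(p)}\big).
\end{align*}
Replacing $t$ by $Rt$ shows that, for each $R>0$,
\[
 \limsup_{t\to0}\ \mathsf m_t\big(\{|w_1|^2\le\ep\}\times\{\zeta\in\fd^\perp:|\zeta|\le R\}\big)\le C'R^\alpha\ep^{\alpha(p)-\alpha}.
\]
Split a test function, by a cutoff in $|w_1|^2$, into a part supported in $\{w_1\ne0\}$ and a part supported in $\{|w_1|^2\le\ep\}$. The integral of the first part converges. That of the second has upper limit $O(\ep^{\alpha(p)-\alpha})$ in absolute value. Letting $\ep\to0$ proves that $\mathsf m_t$ converges over all of $\Sigma$, and that the limit gives no mass to $\{w_1=0\}$.
\end{proof}

\subsection{Degeneration of holomorphic sections}

We return to the setting of Section \ref{secfibers}. By Lemma \ref{inj}, $\la_k\in\mu_k(M)$, so we may assume that $\psi_k$ is defined on $\la_k+2\fb_k$. Put
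\[
 f_k(\eta)=\psi_k(\la_k)-\psi_k(\la_k+\eta)+\ip{\eta}{\psi_k'(\la_k+\eta)},\qquad\eta\in\fb_k .
\]
This function is $D_k$-invariant. Writing $c$ from now on for positive constants, we have
\begin{equation}\label{taylor}
 f_k(\eta)\ge c|\eta|^2,\qquad f_k(\eta)=\tfrac12\ip{\eta}{(\Hess_{\la_k}\psi_k)\eta}+O(|\eta|^3).
\end{equation}
Hence $F=\sum_kf_k(\eta_k)$ is a smooth function on $U$ with zero set $N_\la$. Each $f_k$ extends from the slice to a $K_k$-invariant function near $\O_k$. Multiplying these by invariant cutoffs shows that, near any point of $U$, the function $F$ agrees with an element of $\A$.

The next lemma is the non-abelian form of the convexity estimate in \cite[Lemma 3.7]{BFMN}.

\begin{lem}\label{wkb}
If the balls $\fb_k$ are small enough, then for $\si\in\Q^\la$
\[
 \e^{-s\psi(\la)}\si_s=\begin{cases}\e^{-sF}a_\si+O(\e^{-cs})&\text{in }C^1(U),\\ O(\e^{-cs})&\text{uniformly on }M\setminus U.\end{cases}
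\]
\end{lem}

\begin{proof}
Let $\Pi_k$ be the orthogonal projection of $\Q_0$ onto its $K_k$-isotypic component of type $\la_k$, and set
\[
 S_k(x)=\e^{-s(b_k(x)+\psi_k(\la_k))}\,\e^{s\hat u_k(x)}\,\Pi_k .
\]
The projection $\Pi_k$ fixes $\si$ and commutes with $\hat u_j(x)$ for $j\le k$. So (\ref{transport}) reads
\[
 \e^{-s\psi(\la)}\si_s(x)=\big(S_r(x)\cdots S_1(x)\si\big)(x).
\]
The weights of $V_k$ lie in the convex hull of the Weyl orbit of $\la_k$. The eigenvalues of $\hat u$ on $V_k$ are therefore at most $\max_{\zeta\in\O_k}\ip{\zeta}{u}$, for any $u\in\fk_k$. With $\xi=\mu_k(x)$, this gives
\[
 \|S_k(x)\|\le\max_{\zeta\in\O_k}\exp\Big(-s\big[\psi_k(\zeta)-\psi_k(\xi)-\ip{\zeta-\xi}{\psi_k'(\xi)}\big]\Big)\le\e^{-cs\dist(\xi,\O_k)^2},
\]
which proves the estimate on $M\setminus U$.

For $\eta\in\fb_k$, the torus generated by $\la_k$ fixes $\la_k+\eta$, and hence fixes $u=\psi_k'(\la_k+\eta)$. Thus $u\in\fd_k$, and the Hermitian operator $\Gamma(\eta)=\hat u-\ip{\la_k}{u}$ on $V_k$ annihilates $v_k$. For $\eta=0$, the vector $u$ is fixed by the maximal torus and lies in its Lie algebra. Every weight $m\ne\la_k$ of $V_k$ then satisfies
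\[
 \ip{m-\la_k}{u}<\psi_k(m)-\psi_k(\la_k)\le0 .
\]
The first inequality is strict convexity, and the second follows from convexity and invariance. So $\Gamma(0)$ is negative definite on $v_k^\perp$. After shrinking $\fb_k$, we have $\Gamma(\eta)\le-2c$ on $v_k^\perp$ for all $\eta\in\fb_k$.

On $v_k^\perp$, the operator $\e^{s\Gamma(\eta)}$ is then $O(\e^{-2cs})$, and by Duhamel's formula its first derivatives in $\eta$ are $O(s\e^{-2cs})$. Conjugating by $g_k$, we get
\[
 S_k=\e^{-sf_k(\eta_k)}\big(P_k+O(\e^{-cs})\big)\quad\text{in }C^1(U).
\]
Multiply these expressions and use $\|\e^{-sF}\|_{C^1}=O(1+s)$.
\end{proof}

\begin{lem}\label{gibbs}
There is a finite positive measure $\nu_\la$ with support $N_\la$ such that, for every bounded continuous function $\phi$ on $U$,
\[
 \lim_{s\to\infty}s^{(n-d_\la)/2}\int_U\phi\,\e^{-sF}=\int\phi\,\dd\nu_\la .
\]
It depends on the $\psi_k$ only through the $\Hess_{\la_k}\psi_k$.
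\end{lem}

\begin{proof}
Let $\varpi$ be the density on $\Sigma$ given by the Liouville measure on $U$ and the Haar probability measure on the fibers of $\pi$. Proposition \ref{conc} applies, by Lemma \ref{inj}. Near a principal point $Z/G$ is an open subset of $W_0$, so (\ref{dictionary}) gives $\alpha=n-d_\la$. By (\ref{taylor}), $F\circ\pi=f(\Theta)$, where $f(\zeta)\ge c|\zeta|^2$ and $f(\zeta)=Q(\zeta)+O(|\zeta|^3)$. Here $Q$ is a positive definite quadratic form on $\fd^\perp$ determined by the Hessians. With $t=s^{-1/2}$,
\begin{equation}\label{rescaled}
 s^{\alpha/2}\int_U\phi\,\e^{-sF}=\int\phi(\pi z)\,\e^{-f(t\zeta)/t^2}\,\dd\mathsf m_t(z,\zeta).
\end{equation}
For small $t$ the sets $\{|\Theta|\le t\}\subset\Sigma$ are compact. Proposition \ref{conc} and the finiteness of $\varpi$ therefore give $\varpi\{|\Theta|\le t\}\le Ct^\alpha$ for all $t>0$. For an integer $R\ge0$, the region $|\zeta|\ge R$ thus contributes to (\ref{rescaled}) at most
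\[
 C\sup|\phi|\sum_{j\ge R}(j+1)^\alpha\e^{-cj^2},
\]
uniformly in $t$. On bounded sets of $\zeta$, we have $f(t\zeta)/t^2\to Q(\zeta)$ uniformly, and $z$ stays in a fixed compact set for small $t$. Hence (\ref{rescaled}) converges to $\int\phi(\pi z)\e^{-Q(\zeta)}\dd\mathsf m_0$, and $\e^{-Q}\mathsf m_0$ is finite. Let $\nu_\la$ be its image in $M$. It is the image of a positive density on the dense subset $Z_{\rm pr}$ of $Z$, so its support is $\pi(Z)=N_\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Lemma \ref{inj} gives the statements on $N_\la$ and the injectivity. The two limits in (i) follow from Lemma \ref{wkb} and from Lemma \ref{gibbs} with $\phi=a_\si\tau$ and $\phi=|a_\si|$. If $\si\ne0$, then $a_\si$ does not vanish identically on the support of $\nu_\la$, so $\int|a_\si|\dd\nu_\la>0$. Part (iii) holds by construction.

For (ii), let $Y$ be a smooth local section of $\P_\infty$. By Theorem \ref{thpol}, $Yf=\om(X_f,Y)=0$ for $f\in\A$. Hence $YF=0$ wherever both are defined. Let $x\in N_\la$ be in the domain of $Y$, and choose $Y_s\in\P_s(x)$ tending to $Y(x)$. Since $F$ and $\dd F$ vanish at $x$, Lemma \ref{wkb} gives
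\[
 0=\e^{-s\psi(\la)}\nabla_{Y_s}\si_s(x)\ \to\ \nabla_Ya_\si(x).
\]
So $\nabla_Ya_\si$ vanishes on $N_\la$. By Lemma \ref{gibbs}, as distributions on the intersection of $U$ with the domain of $Y$,
\begin{equation}\label{polarized}
 \nabla_Y(a_\si\nu_\la)=\lim_{s\to\infty}s^{\alpha/2}\nabla_Y(\e^{-sF}a_\si)=\lim_{s\to\infty}s^{\alpha/2}\e^{-sF}\nabla_Ya_\si=(\nabla_Ya_\si)\nu_\la=0 .
\end{equation}
Away from $N_\la$ there is nothing to prove.
\end{proof}

\section{Gelfand--Cetlin systems}

\subsection{Fibers whose reduction is a point}

The limit has a more precise description when $R_\la$ is a point. The following statement holds for any $M$ and any chain.

\begin{prop}\label{point}
Suppose that $R_\la$ is a single point and $0\ne\si\in\Q^\la$. Then $N_\la$ is a smooth isotropic submanifold, $a_\si$ is parallel and nowhere zero on it, and $\nu_\la$ is a smooth positive density. Moreover, for $s\ge1$,
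\[
 \Big|\int_M\frac{\si_s}{\|\si_s\|_1}\,\tau-\delta_\si(\tau)\Big|\le Cs^{-1/2}\|\tau\|_{C^2}.
\]
\end{prop}

\begin{proof}
By (\ref{dictionary}), $Z$ is one $G$-orbit. In the normal form, $W_0=0$ and all points of $Z$ are principal. Hence $N_\la=Z/D$ is a submanifold, and $\nu_\la$ is a smooth positive density by Proposition \ref{conc}.

Since $\pi$ is invariant under the diagonal, $T_xN_\la$ is spanned by the directions coming from the first factor of $G=D\times D$. Let $\xi\in\fd_k$. In that factor $\exp(t\xi)$ multiplies $h_{k+1}$ on the left if $k<r$, and acts on $y$ if $k=r$. In both cases $x$ moves to $\exp(t\xi')x$, where $\xi'=\Ad_{g_k}\xi$. Formula (\ref{product}), with $\hat\xi v_k=\ip{\la_k}{\xi}v_k$, gives
\[
 a_\si(\exp(t\xi')x)=\e^{-\ii t\ip{\la_k}{\xi}}\exp(t\xi')\cdot a_\si(x).
\]
Therefore $(\xi'\cdot a_\si)(x)=\ii\ip{\la_k}{\xi}a_\si(x)=\ii\ip{\mu(x)}{\xi'}a_\si(x)$, and $\nabla_{\xi'_M}a_\si(x)=0$ by (\ref{kostant}). Thus $a_\si$ is parallel on $N_\la$. It is nowhere zero by Lemma \ref{inj}, so the curvature $-\ii\om$ vanishes on $N_\la$.

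For the rate, it suffices to show that the error in Lemma \ref{gibbs} is $O(s^{-1/2}\|\phi\|_{C^2})$ when $\phi$ is supported in a small fixed neighborhood of $N_\la$. Indeed, $|a_\si|$ is smooth near $N_\la$, and the complement of a neighborhood contributes $O(\e^{-cs})$. In the model, write $(\phi\circ\pi)\varpi=\chi\varpi_0$. Then $\chi$ has support in a fixed compact set and $\|\chi\|_{C^2}\le C\|\phi\|_{C^2}$. With $t=s^{-1/2}$,
\[
 s^{\alpha/2}\int_U\phi\,\e^{-sF}=\int_\Sigma(\chi\circ\varrho_t)\,\e^{-f(t\Theta)/t^2}\varpi_0 .
\]
The involution $w_1\mapsto-w_1$ preserves $\Theta$ and $\varpi_0$ and fixes $Z$, so we may replace $\chi$ by its even part. Taylor's formula then gives
\[
 |\chi\circ\varrho_t-\chi\circ\varrho_0|\le Ct(|\eta|+|w_1|^2)\|\chi\|_{C^2}\le C't|\Theta|\,\|\chi\|_{C^2}.
\]
On the support of $\chi\circ\varrho_t$ we also have $|\e^{-f(t\Theta)/t^2}-\e^{-Q(\Theta)}|\le Ct|\Theta|^3\e^{-c|\Theta|^2}$. The functions $|\Theta|^j\e^{-c|\Theta|^2}$ are $\varpi_0$-integrable. Replacing first the exponential and then $\chi\circ\varrho_t$ by their limits therefore costs $O(t\|\chi\|_{C^2})$.
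\end{proof}

\begin{proof}[Proof of Theorem \ref{thgc}]
On $\breve M$, Theorem \ref{thpol} gives $\P_\R\subset\P_\infty$, and the ranks agree.

We check that $R_m$ is a point, by a classical computation. Write $m=(\la_k)_k$. The space $R_m$ is nonempty by Lemma \ref{inj}, and its factors $M\red_{\la_r}K$ and $\O_1$ are points. For the others, consider a Hermitian matrix
\[
 A=\begin{pmatrix}A'&z\\z^*&a\end{pmatrix},\qquad
 \frac{\det(t-A)}{\det(t-A')}=t-a-\sum_b\frac{|z_b|^2}{t-b},
\]
where $z_b$ is the component of $z$ in the $b$-eigenspace of $A'$. If $A'$ is fixed, the spectrum of $A$ determines $a$ and all $|z_b|$. In the unitary case, the stabilizer $D_{k-1}$ of $A'$ is the product of the unitary groups of the eigenspaces. It therefore acts transitively on $\O_k\cap\pr_{k-1}^{-1}(\la_{k-1})$.

In the orthogonal case, apply the formula to $\ii$ times a real skew matrix. It determines the norms of the components of the last column in the eigenspaces of ${A'}^2$. The group $D_{k-1}$ is a product of unitary groups, one for each nonzero eigenvalue of ${A'}^2$, and of $SO(\ker A')$. It has at most two orbits on the resulting product of spheres. The set $\O_k\cap\pr_{k-1}^{-1}(\la_{k-1})$ is a connected union of such orbits, so it is again one orbit.

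Proposition \ref{point} now applies, with $\epsilon_m=a_{\si^m}/|a_{\si^m}|$ and $\bar\nu_m=\nu_m/\nu_m(N_m)$.

Finally, let $Y$ be a smooth local vector field that lies in $\P_\R$ over $\breve M$. It annihilates $\A$ on a dense set, hence on its whole domain, and so $YF=0$. The flows of its real and imaginary parts preserve $N_m=F^{-1}(0)$. Thus $Y$ is tangent to $N_m$, and $\nabla_Ya_{\si^m}=0$ there. The computation (\ref{polarized}) gives $\nabla_Y\delta^m=0$.
\end{proof}

\begin{rem}
The exponent $1/2$ cannot be improved in general. On $\mathbb{CP}^1$, let $m$ be an endpoint of the moment interval. The distance from the moment map to $m$ is a smooth function, and its mean with respect to $|\si^m_s|/\|\si^m_s\|_1$ is of exact order $s^{-1/2}$.
\end{rem}

\subsection{Dependence on the direction of the ray}

The Hamiltonian flows of the functions in $\A$ preserve $U$, $F$ and the Liouville measure, hence $\nu_\la$. When these flows act transitively on $N_\la$, the normalized measure is thus independent of the $\psi_k$. This covers all toric fibers and the regular Gelfand--Cetlin tori. It fails on other fibers.

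\begin{ex}\label{exsphere}
Let $M$ be the manifold of Hermitian $3\times3$ matrices with eigenvalues $1,0,-1$, and use the inner product $\operatorname{tr}(AB)$. The map $\mu_2$ takes the upper left $2\times2$ block $A'$, and $\mu_1=A'_{11}$. For the lattice point $m$ with $\la_1=0$ and $\la_2=(0,0)$, the fiber is the Lagrangian sphere
\[
 N_m=\left\{\begin{pmatrix}0&z\\z^*&0\end{pmatrix}:\ z\in\C^2,\ |z|=1\right\}.
\]
Take $\psi_2(A')=\frac12\operatorname{tr}{A'}^2$ and $\psi_1(t)=\frac\kappa2t^2$ with $\kappa>0$. Then $F=\frac12\operatorname{tr}{A'}^2+\frac\kappa2(A'_{11})^2$.

Let $w$ be a unit vector orthogonal to $z$. The stabilizer of $z$ in $U(2)$ is generated by $ww^*$. Hence $\dd\mu_2$ identifies the normal space of $N_m$ at $z$ with $(ww^*)^\perp$, and this gives the normal bundle a $U(2)$-invariant metric. In this metric the normal Hessian of $F$ is $1+\kappa\,v\otimes v$, where $v$ is the projection of $\operatorname{diag}(1,0)$ to $(ww^*)^\perp$. We have $|v|^2=1-|w_1|^4=1-|z_2|^4$. Since the Liouville measure is $U(2)$-invariant, Laplace's method yields
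\[
 \bar\nu_m=\frac{c_\kappa}{\sqrt{1+\kappa(1-|z_2|^4)}}\ \mathrm{vol}_{S^3},
\]
with $c_\kappa$ a normalizing constant.

The functions $t\mapsto(1+\kappa t)^{-1/2}$ have distinct branch points, so these densities are linearly independent as $\kappa$ varies. By Theorem \ref{thgc}, the space of covariantly constant distributional sections for the Gelfand--Cetlin polarization is infinite dimensional in this example. For toric manifolds it has one generator per lattice point \cite[Theorem 1.1]{BFMN}. Here the ray selects a subspace of dimension $\dim\Q_0$, and different rays can select different subspaces.
\end{ex}

\subsection{Relation to other degenerations and asymptotic results}

The families in \cite{HK,HHK} approach a singular toric variety while deforming the metric of an ambient space, and the two speeds have to be matched. The family used here is a single smooth geodesic, given by (\ref{defs}). Theorem \ref{thgc} shows that a family with the properties listed in \cite[Theorem 2.1]{HK} exists for which convergence holds at all lattice points. We make no claim about boundary points for the particular families of \cite{HK,HHK}.

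Integrals related to Lemma \ref{gibbs}, at singular values of a moment map, are studied by desingularization in \cite{Ra} and expanded to all orders for circle actions in \cite{KR}. Proposition \ref{conc} gives only the leading term. It holds, however, for every compact connected group and in the presence of the constraint $\Theta\in\fd^\perp$, which is what a chain of subgroups requires.

\end{document}
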